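\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathbbl{\Delta}}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
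\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\begin{document}

\title{Local constancy of prismatic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,I)$ be any bounded prism and $X$ a smooth proper $p$-adic formal scheme over $A/I$. We prove that, Zariski locally on $\Spec(A)\setminus V(p,I)$, the prismatic cohomology of $X$ is extended from a perfect complex of $\Z_p$-modules. In particular, the prismatic cohomology groups become finite projective after inverting $p$, and the comparison theorems of Bhatt and Scholze then hold one degree at a time. We also extend the \'etale comparison to imperfect prisms, in a local form that involves no completion.

As applications, we show that the Hodge-Tate spectral sequence degenerates rationally, determine the elementary divisors of Frobenius, and bound the torsion in Breuil-Kisin cohomology in any algebraic family independently of the ramification.
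\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $p$ is a prime. In this article we strengthen the comparison theorems \cite[Theorem 1.8]{BS} of Bhatt and Scholze for proper formal schemes, keeping the base prism as general as they do. Our results are organized around two properties of a perfect complex.

\begin{definition}\label{def:main}
Let $E$ be a perfect complex over a $\Z_p$-algebra $R$.
\begin{enumerate}
\item $E$ is \emph{split} (of type $(b_i)$) if each $H^i(E)$ is finite projective (of rank $b_i$). Then $E\simeq\bigoplus_i H^i(E)[-i]$, and $H^i(E)$ commutes with every base change.
\item $E$ is \emph{constant at} $\fp\in\Spec(R)$ if $E_\fp\simeq M\otimes_{\Z_p}R_\fp$ for a perfect complex $M$ of $\Z_p$-modules, called a \emph{model}. Such an isomorphism spreads out to a neighbourhood of $\fp$.
\end{enumerate}
\end{definition}

Let $(A,I)$ be a bounded prism, let $X$ be a smooth proper $p$-adic formal scheme over $A/I$, and put $E=R\Gamma_\Prism(X/A)$. By \cite[Theorem 1.8]{BS}, the complex $E$ is perfect and commutes with base change, and its Frobenius $\phi^*E\to E$ is invertible away from $V(I)$. The complex $\phi^*E\otimes_AA/I$ computes de Rham cohomology, and $\phi^*E$ computes crystalline cohomology if $I=(p)$. The complex $E\otimes_AA/I$ has a finite increasing filtration with graded pieces $R\Gamma(X,\Omega^a)\{-a\}[-a]$, giving the \emph{Hodge-Tate spectral sequence}. If $A$ is perfect, $(E/p^n[1/I])^{\phi=1}$ computes the \'etale cohomology of the generic fibre.

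These statements concern complexes. They leave open whether the groups $H^i_\Prism(X/A)$ are finitely generated or compatible with base change, even after inverting $p$. Also, the \'etale comparison needs a perfect prism and only sees a formal neighbourhood of $p=0$. Our main theorem addresses both points.

To state it, let $b_i$ be the rank of the $i$-th crystalline cohomology of a geometric fibre of $X$ over $\Spec(A/(p,I))$. This number is locally constant (Proposition~\ref{prop:crystal}), and after passing to direct factors of $A$ we always take it to be constant. A \emph{geometric point} of $(A,I)$ is a map of prisms to $(\Ainf(\cO_C),\ker\theta)$, where $C/\mathbf Q_p$ is complete and algebraically closed. Its \emph{support} is the kernel of $A\to\cO_C^\flat$, and $X_C$ denotes the generic fibre of $X_{\cO_C}$.

\begin{theorem}\label{thm:A}
Let $(A,I)$ be a bounded prism and $X$ a smooth proper $p$-adic formal scheme over $A/I$. Put $\cH^i=H^i_\Prism(X/A)[1/p]$.
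\begin{enumerate}
\item {\em Local Constancy (\S\ref{ss:constancy}):} The complex $R\Gamma_\Prism(X/A)$ is constant at every point $\fp$ of $\Spec(A)\setminus V(p,I)$. If $p\in\fp$, then $\fp$ is contained in the support of some geometric point, and for any such point $R\Gamma_\et(X_C,\Z_p)$ is a model at $\fp$.

\item {\em \'Etale Comparison (\S\ref{sec:etale}):} Suppose that $(A,I)$ lies over $(\Z_p[[q-1]],([p]_q))$, as can always be arranged by a faithfully flat base change, and put $\mu=q-1$. There are a faithfully flat map of prisms $(A,I)\to(B,IB)$, finitely many $\phi$-invariant elements $f_j\in B[1/\mu]$ generating the unit ideal, perfect $\Z_p$-complexes $M_j$, and $\phi$-equivariant isomorphisms
\[
R\Gamma_\Prism(X/A)\otimes_AB[\tfrac1\mu][\tfrac1{f_j}]\simeq M_j\otimes_{\Z_p}B[\tfrac1\mu][\tfrac1{f_j}].
\]
One has $M_j\simeq R\Gamma_\et(X_C,\Z_p)$ for each geometric point of $B$ that sends $f_j$ to a unit of $W(C^\flat)$.

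\item {\em Base Change (\S\ref{ss:constancy}):} The $A[1/p]$-module $\cH^i$ is finite projective of rank $b_i$. Its formation commutes with every map of bounded prisms.

\item {\em De Rham and Crystalline Comparisons (\S\ref{ss:hodge}):} There is a canonical isomorphism
\[
H^i_\dR(X/(A/I))[1/p]\cong\cH^i\otimes_{A,\phi}A/I,
\]
and the Hodge-de Rham spectral sequence degenerates after inverting $p$. If $I=(p)$, then $H^i_\crys(X/A)[1/p]\cong\phi^*\cH^i$.

\item {\em Hodge-Tate Comparison (\S\ref{ss:hodge}):} The Hodge-Tate spectral sequence degenerates after inverting $p$. It gives a filtration of $\cH^i/I\cH^i$ with graded pieces $H^{i-a}(X,\Omega^a)[1/p]\{-a\}$, and these are finite projective over $A/I[1/p]$.

\item {\em Image of $\phi$ (\S\ref{ss:frob}):} Let $\fp$ be a prime of $A[1/p]$ containing $I$, and let $d$ generate $IA_\fp$. In suitable bases at $\fp$, the Frobenius $\phi^*\cH^i\to\cH^i$ is diagonal with entries $d^a$. The multiplicity of $d^a$ is the rank of $H^{i-a}(X,\Omega^a)_\fp$.
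\end{enumerate}
\end{theorem}

The ring $A$ may be non-noetherian and non-reduced, and may have $p$-torsion. Here is how the theorem relates to the cases we know from the literature.

\begin{example}\label{ex:known}
\begin{enumerate}
\item (Crystalline prisms) For $I=(p)$, part (3) goes back in essence to the work of Berthelot and Ogus on convergent isocrystals \cite{BO2,Og}. We adapt their method in \S\ref{sec:crys}.
\item ($\Ainf$ and Breuil-Kisin prisms) Freeness after inverting $p$ is due to Bhatt, Morrow and Scholze \cite[Theorem 1.8, Proposition 4.3]{BMS}. Part (2) extends their comparison over $\Ainf[1/\mu]$.
\item (Regular bases) Guo and Reinecke \cite{GR} treat smooth proper families over a smooth formal $\cO_K$-scheme, for $K$ a $p$-adic field. Guo \cite{Gu} works over regular bases, and proves a projectivity criterion for Frobenius modules over framed regular prisms. These papers allow coefficients, which we do not. Base change from their setting does not reach a general $X$, as deformation spaces can have arbitrary singularities \cite{Va}. On generic fibres, Heuer \cite{He} proves the degeneration of a relative Hodge-Tate spectral sequence over reduced rigid spaces.
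\item (Abelian schemes) Over an arbitrary bounded prism, Ansch\"utz and Le Bras \cite{ALB} show that the prismatic cohomology groups of an abelian scheme are finite projective.
\end{enumerate}
\end{example}

\begin{remark}[Limits of the statement]\label{rmk:limits}
The locus $V(p,I)$ must be removed in (1): in \cite[\S 2]{BMS} there are smooth projective $\cO_C$-schemes whose \'etale and crystalline cohomology have different elementary divisors. Also, (1) and (3) are not formal consequences of the Frobenius structure. For $A=\Z_p[\epsilon]/(\epsilon^2)$, $\phi(\epsilon)=p\epsilon$ and $I=(p)$, the complex $[A\xrightarrow{\epsilon}A]$ has such a structure and is nowhere constant. Finally, we do not know whether the $f_j$ in (2) can always be taken to be idempotents.
\end{remark}

Along $V(p,I)$, the behaviour of prismatic cohomology is governed by crystalline torsion.

\begin{theorem}[\S\ref{ss:integral}]\label{thm:B}
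Let $(A,I)$ and $X$ be as above, and write $X_k$ for the geometric fibre at $\fp\in V(p,I)$.
\begin{enumerate}
\item If $H^i_\crys(X_k/W(k))$ and $H^{i+1}_\crys(X_k/W(k))$ are torsionfree for all maximal ideals $\fp$, then $H^i_\Prism(X/A)$ is finite projective over $A$ and commutes with base change.
\item If $\sum_a\dim_kH^{i-a}(X_k,\Omega^a)=b_i$ for all $i$ and all maximal ideals $\fp$, then parts (3)--(6) of Theorem~\ref{thm:A} hold without inverting $p$.
\item Assume that $A/I$ is $p$-torsionfree. Then $R\Gamma_\Prism(X/A)$ is constant at $\fp\in V(p,I)$ if and only if the $W(k)$-modules $H^i_\crys(X_k/W(k))$ and $H^i_\et(X_C,\Z_p)\otimes W(k)$ are isomorphic for all $i$ and all geometric points with support contained in $\fp$.
\end{enumerate}
\end{theorem}

Our last result is of interest already for Breuil-Kisin prisms. Its proof applies Theorem~\ref{thm:A} to infinite products of prisms.

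\begin{theorem}[\S\ref{ss:uniform}]\label{thm:C}
Let $\cX$ be a smooth proper scheme over a ring $S$. There is an integer $N$ with the following property. Let $(A,(d))$ be any prism with $A/d$ $p$-torsionfree, let $S\to A/d$ be any map, and let $X$ be the $p$-adic completion of $\cX_{A/d}$. Then for all $i$,
\[
p^N\cdot H^i_\Prism(X/A)[p^\infty]=0\quad\text{and}\quad(p,d)^N\cdot H^i_\Prism(X/A)[d^\infty]=0.
\]
\end{theorem}

For instance, a single power of $p$ kills the $p$-power torsion in the Breuil-Kisin cohomology of all smooth subschemes of $\mathbf P^n_{\cO_K}$ with given Hilbert polynomial, for all $K$. This complements the bounds of Gabber and Li \cite{GL} on $u$-power torsion, which are independent of $X$ but grow with the ramification of $K$.

\subsection{Leitfaden}
In \S\ref{sec:det} we express Definition~\ref{def:main} through ideals of minors. In \S\ref{sec:crys} we show that $\phi^*E$ is rationally split over any $p$-complete $A$-algebra in which $I$ is divisible by $p$. There it depends only on $X$ modulo a power of $p$, so noetherian approximation is available. The key step is \S\ref{sec:rigid}, where Frobenius carries this information from the infinitesimal neighbourhoods of $\mu=0$ to all of $\Spec(A)\setminus V(p,I)$. We deduce Theorem~\ref{thm:A}, except for (2), in \S\ref{sec:degree}. Part (2) is proved in \S\ref{sec:etale}, by realizing Frobenius matrices as summands of matrices defined over free $\delta$-rings. Theorems~\ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:integral}.

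\subsection{Notation}\label{ss:notation}
We follow the terminology of \cite{BS}. Tensor products of complexes are derived, and $\Omega^a$ means $\Omega^a_{X/(A/I)}$. The complexes $R\Gamma(X,\Omega^a)$ are perfect and commute with base change. We use the following facts freely.
\begin{enumerate}
\item A bounded prism is classically $(p,I)$-complete, and a derived $(p,I)$-complete and $(p,I)$-completely flat $\delta$-algebra over it is a bounded prism \cite[Lemma 3.7]{BS}. In particular, direct factors and completed Zariski localizations are bounded prisms.
\item In a $\delta$-ring, $px=0$ implies $\phi(x)=0$ \cite[proof of Lemma 2.28]{BS}. Hence $p^nx=0$ implies $\phi^n(x)=0$.
\item If $\fp$ is a prime of a $\delta$-ring $A$ containing $p$, then $A_\fp$ is a $\delta$-ring. It has a local $\delta$-map to $W(k)$, for $k$ an algebraic closure of its residue field \cite[Lemma 2.15, Remark 2.7]{BS}. In particular, $p^n\notin p^{n+1}A_\fp$.
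\end{enumerate}

\section{Determinantal ideals}\label{sec:det}

This section collects the linear algebra that we need.

\begin{notation}\label{not:det}
Let $E^\bullet$ be a bounded complex of finite projective $R$-modules, with $E^i$ of constant rank $n_i$. Its \emph{determinantal ideal} $J^i_k$ is the ideal locally generated by the $k\times k$ minors of $\partial^i:E^i\to E^{i+1}$. It is finitely generated and commutes with base change.

Suppose that $R$ is local. Then $E^\bullet$ is the direct sum of a minimal complex and, for each $i$, some number $\rho_i$ of \emph{trivial} complexes $[R\xrightarrow{1}R]$ in degrees $i,i+1$. Up to isomorphism, the minimal complex depends only on the object $E\in D(R)$, and its differentials vanish exactly when $E$ is split. We have $J^i_k=R$ for $k\le\rho_i$, while $J^i_{\rho_i+1}$ is the proper ideal generated by the entries of the $i$-th minimal differential.
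\end{notation}

\begin{lemma}\label{lem:det}
\begin{enumerate}
\item Quasi-isomorphic complexes with the same ranks $n_i$ have the same determinantal ideals.
\item Let $r_i\geq0$ be integers, almost all zero, with $r_{i-1}+r_i=n_i-b_i$. Then $E$ is split of type $(b_i)$ if and only if $J^i_{r_i}=R$ and $J^i_{r_i+1}=0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $R$ is local. In (1), the $\rho_i$ are determined by the $n_i$ and the minimal complex, so the two complexes are isomorphic. In (2), each condition says that $\rho_i=r_i$ for all $i$ and that the minimal differentials vanish.
\end{proof}

\begin{lemma}[Smith normal form]\label{lem:smith}
Let $R$ be a local ring in which $p$ is a nonzerodivisor (possibly a unit). If every nonzero determinantal ideal of $E^\bullet$ is generated by a power of $p$, then $E^\bullet$ is a direct sum of shifts of $R$ and of complexes $[R\xrightarrow{p^a}R]$.
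\end{lemma}

\begin{proof}
Suppose that $\partial^i\neq0$, so its entries generate some $(p^a)$. As $R$ is local, one entry is a unit times $p^a$. After changing bases, $\partial^i=(p^a)\oplus\partial'$ with $\partial'$ divisible by $p^a$. Since $p$ is a nonzerodivisor, the relations $\partial^{i+1}\partial^i=\partial^i\partial^{i-1}=0$ show that $[R\xrightarrow{p^a}R]$ splits off as a complex. The ideal $J^i_{k+1}$ is $p^a$ times the ideal of $k\times k$ minors of $\partial'$, and the other differentials only lose a zero row or column. So the complement satisfies the hypothesis, and we conclude by induction.
\end{proof}

\section{The crystalline locus}\label{sec:crys}

Let $(A,I)$ and $X$ be as in Theorem~\ref{thm:A}, and let $E=R\Gamma_\Prism(X/A)$. Our aim in this section is the following result.

\begin{theorem}\label{thm:crys}
Let $D$ be a derived $p$-complete $A$-algebra with $ID\subset pD$. Then $\phi^*E\otimes_AD[1/p]$ is split of type $(b_i)$.
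\end{theorem}

The rings $D$ used later may have unbounded $p$-power torsion, so we work with derived de Rham cohomology in place of crystalline cohomology. In \S\ref{ss:ddr} we describe $\phi^*E\otimes_AD$ through a family of finite type, and in \S\ref{ss:split} we study such families.

\subsection{Derived de Rham cohomology}\label{ss:ddr}

For a map $P\to R$ of simplicial commutative rings, $\dR_{R/P}$ denotes the derived $p$-completion of the derived de Rham complex. It is an $E_\infty$-$P$-algebra with an augmentation to the completion of $R$. We use three facts from \cite[\S\S2--3]{Bh}. First, $\dR_{R/P}$ is the usual de Rham complex if $R$ is smooth over a ring $P$ in which $p$ is nilpotent. Secondly, $\dR_{\Z/\Z[t]}$ is the completed divided power polynomial ring in $t$. Thirdly, the base change and K\"unneth formulas give
\begin{equation}\label{eq:bc}
\dR_{T/P}\hot_{\dR_{R/P}}\dR_{R'/P'}\simeq\dR_{(T\otimes^L_RR')/P'}
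\end{equation}
for every commutative square $(P\to R)\to(P'\to R')$ and every $R$-algebra $T$. For proper (formal) schemes, derived de Rham cohomology is the finite limit attached to a finite affine cover, so \eqref{eq:bc} globalizes.

The link with prisms is a theorem of Li and Liu \cite[Theorem 1.5]{LL}. For every bounded prism and every smooth proper $X$, it gives a functorial isomorphism of $\dR_{(A/I)/A}$-modules
\begin{equation}\label{eq:LL}
\phi^*E\otimes_A\dR_{(A/I)/A}\simeq R\Gamma(X,\dR_{-/A}).
\end{equation}

\begin{construction}\label{cons:K}
By \eqref{eq:bc}, $\dR_{\F_p/\Z}$ is the completed base change of $\dR_{\Z/\Z[t]}$ along $t\mapsto p$. Hence $t^n/n!\mapsto p^n/n!$ defines a map $\dR_{\F_p/\Z}\to\Z_p$ lifting the augmentation. For a derived $p$-complete ring $D$, put $\overline D=D\otimes^L_\Z\F_p$. By base change we get a $D$-algebra map $\dR_{\overline D/D}\to D$ that is natural in $D$ and lifts the augmentation to $\overline D$.

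Now let $S$ be a finitely generated ring in which $p$ is nilpotent, and let $\cX$ be a smooth proper $S$-scheme. For a map $s:S\to\overline D$ of simplicial commutative rings, set
\[
K(D,s)=R\Gamma(\cX,\dR_{-/\Z})\hot_{\dR_{S/\Z}}D,
\]
using $\dR_{S/\Z}\to\dR_{\overline D/D}\to D$. This complex commutes with completed base change in $D$. The composite $\dR_{S/\Z}\to D\to\overline D$ is the augmentation followed by $s$, so \eqref{eq:bc} gives
\begin{equation}\label{eq:modp}
K(D,s)\otimes_D\overline D\simeq R\Gamma_\dR(\cX/S)\otimes_S\overline D.
\end{equation}
\end{construction}

\begin{lemma}\label{lem:compare}
Let $D$ be as in Theorem~\ref{thm:crys}.
\begin{enumerate}
\item For some $n\geq 1$, with $\fa=I+p^nA$, there is a map $A/\fa\to\overline D$ of simplicial commutative $A$-algebras.
\item Suppose that $X_{A/\fa}$ is the base change of a family $\cX/S$ as in Construction~\ref{cons:K}, and let $s$ be the composite $S\to A/\fa\to\overline D$. Then $K(D,s)\simeq\phi^*E\otimes_AD$.
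\end{enumerate}
\end{lemma}

\begin{proof}
As $I$ is projective, there is an $A$-linear map $\lambda:I\to D$ with $p\lambda(x)=x$. By boundedness, choose $n$ such that $p^{n-1}$ kills $(A/I)[p^\infty]$. Extend $\lambda$ to $\fa$ by
\[
\lambda(x+p^ny)=\lambda(x)+p^{n-1}y\qquad(x\in I,\ y\in A).
\]
This is well defined: if $p^ny\in I$, then $p^{n-1}y\in I$, so $\lambda(p^ny)=p\lambda(p^{n-1}y)=p^{n-1}y$.

The ring $A/\fa$ is represented by the simplicial ring of iterated fibre products of $A$ over $A/\fa$, whose $m$-simplices are $A\oplus\fa^{\oplus m}$. Tensoring the analogous object for $\Z\to\F_p$ with $D$ represents $\overline D$, with $m$-simplices $D\oplus(D\otimes p\Z)^{\oplus m}$. The structure map $A\to D$ and $x\mapsto\lambda(x)\otimes p$ define a map of simplicial $A$-modules between them. It is multiplicative because $\lambda(xy)=p\lambda(x)\lambda(y)$ for $x,y\in\fa$. This proves (1).

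For (2), both $(\Z\to S)$ and $(A\to A/I)$ map to $(A\to A/\fa)$, which maps to $(D\to\overline D)$. Applying \eqref{eq:bc} twice gives
\[
K(D,s)\simeq R\Gamma(X_{A/\fa},\dR_{-/A})\hot_{\dR_{(A/\fa)/A}}D\simeq R\Gamma(X,\dR_{-/A})\hot_{\dR_{(A/I)/A}}D.
\]
Now use \eqref{eq:LL}.
\end{proof}

Taking $A=D=W(k)$ for a perfect field $k$, we see that $K(W(k),s)\simeq R\Gamma_\crys(\cX_k/W(k))$ for any $s:S\to k$.

\subsection{Families of finite type}\label{ss:split}

\begin{proposition}\label{prop:crystal}
Let $\cX/S$ be as in Construction~\ref{cons:K}.
\begin{enumerate}
\item For every $(D,s)$, the complex $K(D,s)$ is perfect and $K(D,s)[1/p]$ is split.
\item The crystalline Betti numbers of the geometric fibres of $\cX$ are locally constant on $\Spec(S)$.
\item If they are constant, equal to $(b_i)$, then $K(D,s)[1/p]$ has type $(b_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The ring $S$ has a simplicial resolution by finitely generated polynomial rings. So maps out of $S$ commute with filtered colimits of $1$-truncated simplicial rings, and $s$ factors through $D_0\otimes^L\F_p$ for a finitely generated subring $D_0\subset D$. For (1) and (3), we may therefore assume that $D$ is the $p$-adic completion of such a ring $D_0$. Then $K(D,s)$ is perfect by \eqref{eq:modp} and completeness.

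Let $\mathfrak m$ be a maximal ideal of the affinoid $\mathbf Q_p$-algebra $D[1/p]$, with residue field $L$, and let $n\geq1$. The finite $\mathbf Q_p$-algebra $T=D[1/p]/\mathfrak m^n$ contains $L$ as a coefficient field. Let $f:D\to T$ be the projection and $g$ the composite $D\to\cO_L\subset T$. If $x_1,\ldots,x_r$ generate $D_0$, the elements $(f(x_j)-g(x_j))/p$ are nilpotent, so they generate a finite torsionfree $\cO_L$-algebra $T_0\subset T$. By continuity, $f$ and $g$ take values in $T_0$ and agree modulo $pT_0$. As $\overline{T_0}$ is discrete, they induce the same map $S\to\overline{T_0}$. Hence
\[
K(D,s)\otimes_{D,f}T\simeq K(D,s)\otimes_{D,g}T.
\]
The right side is extended from the field $L$, so it is split. The minimal differentials of $K(D,s)[1/p]_{\mathfrak m}$ thus vanish modulo $\mathfrak m^n$ for every $n$. They vanish by Krull's theorem, which proves (1).

For (2), it suffices to prove invariance under specialization. Any specialization in $\Spec(S)$ is realized by a map $S\to k[[t]]$ with $k$ algebraically closed. Apply (1) to the domain $D=W(k)[[t]]$. The ranks of $K(D,s)[1/p]$ are constant, and $D$ maps to the Witt vectors of both $k$ and an algebraic closure of $k((t))$, lifting the evident maps. The Betti numbers at the two points are therefore equal.

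For (3), the ranks may be computed at maximal ideals, so assume $D=\cO_L$. Let $k$ be its residue field, $\pi$ a uniformizer and $e$ the ramification index, so $\cO_L/p\cong k[u]/(u^e)$. The ring $D'=W(k)\langle u,y\rangle/(u^e-py)$ is $p$-torsionfree, and $D'[1/p]$ is the ring of a closed disc, hence a domain. Give it the map
\[
s':S\to k[u]/(u^e)\subset k[u,y]/(u^e)=D'/p.
\]
The map $(u,y)\mapsto(\pi,\pi^e/p)$ carries $(D',s')$ to $(\cO_L,s)$, while $(u,y)\mapsto(0,0)$ maps $D'$ to $W(k)$. Since the ranks of $K(D',s')[1/p]$ are constant, (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crys}]
Choose $\fa$ as in Lemma~\ref{lem:compare}. The scheme $X_{A/\fa}$ descends to a smooth proper scheme over a finitely generated subring $S\subset A/\fa$. By Proposition~\ref{prop:crystal} (2), we may replace $S$ by the direct factor on which the Betti numbers are $(b_i)$. Now combine Lemma~\ref{lem:compare} (2) with the rest of the proposition.
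\end{proof}

\section{A rigidity theorem for Frobenius complexes}\label{sec:rigid}

Let $(A,I)$ be a nonzero bounded prism. A \emph{Frobenius complex} is a perfect complex $E$ of $A$-modules with an isomorphism $\phi^*E[1/I]\simeq E[1/I]$. After passing to direct factors of $A$, we represent $E$ by a complex $E^\bullet$ as in Notation~\ref{not:det}.

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $E$ be a Frobenius complex and $(b_i)$ a family of integers. Assume:
\begin{enumerate}
\item[(a)] For every derived $p$-complete $A$-algebra $D$ with $ID=pD$, the complex $E\otimes_AD[1/p]$ is split of type $(b_i)$.
\item[(b)] For every maximal ideal of $A/I[1/p]$, with residue field $\kappa$, one has $\dim_\kappa H^i(E\otimes_A\kappa)\le b_i$ for all $i$.
\end{enumerate}
Then every nonzero determinantal ideal of $E^\bullet$ contains a power of $p$, the complex $E[1/p]$ is split of type $(b_i)$, and $E$ is constant at every point outside $V(p,I)$.
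\end{theorem}

Both hypotheses are clearly necessary. Ideals of minors are used for a similar purpose over $\Ainf$ in \cite[\S 4]{BMS}, with the \'etale comparison over $\Ainf[1/\mu]$ as an input. We replace that input by a contraction argument (\S\ref{ss:contract}), of a kind familiar from the theory of Wach modules \cite{Wa,Be}. The theorem is proved in \S\ref{ss:rigidproof}.

\subsection{Frobenius-stable ideals}\label{ss:contract}

\begin{lemma}\label{lem:q}
There is a faithfully flat map of prisms $(A,I)\to(B,IB)$ whose target lies over $(\Z_p[[q-1]],([p]_q))$.
\end{lemma}

\begin{proof}
The completion of $A/I\otimes\Z[\zeta_{p^\infty}]$ is a quasisyntomic cover of $A/I$. By \cite[Proposition 7.11]{BS}, it maps to $B/IB$ for some faithfully flat prism $B$ over $A$. By \cite[Lemma 4.8]{BS}, $B$ then receives a map from the perfect prism of $\Z_p[\zeta_{p^\infty}]^\wedge$, which is the completion of $(\Z_p[q^{1/p^\infty}],([p]_q))$.
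\end{proof}

\begin{lemma}[Contraction]\label{lem:contract}
Let $(B,(d))$ be a bounded prism over $\Z_p[[q-1]]$, with $d=[p]_q$ and $\mu=q-1$. Let $J\subset B$ be a finitely generated ideal with $JB[1/d]=\phi(J)B[1/d]$.
\begin{enumerate}
\item If $J$ maps to zero in $B/\mu^m[1/p]$ for all $m$, then $J=0$.
\item If $J$ generates the unit ideal in $B/\mu[1/p]$ and in $B/d[1/p]$, then $J$ contains a power of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m\geq1$ with
\[
d^{m-1}J\subset\phi(J)B\quad\text{and}\quad d^{m-1}\phi(J)\subset J.
\]
Put $d_k=d\,\phi(d)\cdots\phi^{k-1}(d)\in(p,d)^k$, with $d_0=1$. Since $\phi(\mu)=d\mu$, we have $\phi^k(\mu)=d_k\mu$ and
\begin{equation}\label{eq:contract}
\phi(\mu^md_k)=d^{m-1}\mu^md_{k+1}.
\end{equation}

For (1), choose $N$ such that $J'=p^NJ$ lies in $\mu^mB$. If $J'\subset\mu^md_kB$, then
\[
d^{m-1}J'\subset\phi(J')B\subset d^{m-1}\mu^md_{k+1}B,
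\]
so $J'\subset\mu^md_{k+1}B$, as $d$ is a nonzerodivisor. By induction, $J'\subset\bigcap_k(p,d)^k=0$. Now if $p^NJ=0$ with $N\geq1$, then $\phi(p^{N-1}J)=0$ by \S\ref{ss:notation} (2). So $d^{m-1}p^{N-1}J=0$, and hence $p^{N-1}J=0$. Repeating this gives $J=0$.

For (2), put $\nu=d\mu$. The ideal $J$ generates the unit ideal in $B/\nu^m[1/p]$, so it contains an element $x=p^N-\nu^ma$ with $a\in B$. As $\nu$ divides $\phi(\nu)$, the element $z=\phi(x)-x$ lies in $\nu^mB$. Moreover $d^mz\in J$. Therefore
\[
p^Nz=xz+\mu^ma\cdot d^mz\in\mu^mJ.
\]
By \eqref{eq:contract} and the choice of $m$, Frobenius maps $\mu^md_kJ$ into $\mu^md_{k+1}J$. Thus $\phi^k(p^Nz)\in(p,d)^kJ$ for all $k$. Since $B$ is complete and $J$ is finitely generated, the sum
\[
p^Nx+\sum_{k\geq0}\phi^k(p^Nz)=\lim_k\phi^k(p^Nx)
\]
lies in $J$. This limit is $p^{2N}$, because $\phi^k(\nu)\to0$.
\end{proof}

\subsection{Proof of the rigidity theorem}\label{ss:rigidproof}

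Choose a closed point of $\Spec(A)$, giving a map of prisms $(A,I)\to(W(k),(p))$. Let $r_i$ be the rank of $\partial^i$ over $W(k)[1/p]$. By (a), $r_{i-1}+r_i=n_i-b_i$. By Lemma~\ref{lem:det} (1), each determinantal ideal $J$ satisfies
\begin{equation}\label{eq:stable}
JA[1/I]=\phi(J)A[1/I].
\end{equation}
Let $B$ be as in Lemma~\ref{lem:q}, and put $\mathfrak n=(p,I)\subset A$. The maps $A/\mathfrak n^k\to B/\mathfrak n^kB$ are faithfully flat, so $A\to B$ is injective.

\medskip
{\em The ideals $J^i_{r_i+1}$ vanish.} For $m\geq1$, let $D_m=B[y]/(py-\mu,y^m)$. This is a finitely presented $B$-module, so it is derived $p$-complete, and $D_m[1/p]=B/\mu^m[1/p]$. In $D_m$ we have $[p]_q\in p(1+yD_m)$ with $y$ nilpotent, so $ID_m=pD_m$. By (a) and Lemma~\ref{lem:det} (2), the ideal $J^i_{r_i+1}$ maps to zero in $B/\mu^m[1/p]$, and $J^i_{r_i}$ generates the unit ideal there. Lemma~\ref{lem:contract} (1) now gives $J^i_{r_i+1}=0$.

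\medskip
{\em The ideal $J=J^i_{r_i}$ contains a power of $p$.} Let $\kappa$ be as in (b). By the previous step, each $\partial^j$ has rank at most $r_j$ over $\kappa$. If $\partial^i$ had smaller rank, then $\dim H^i(E\otimes\kappa)>b_i$, contradicting (b). So $J$ generates the unit ideal in $A/I[1/p]$. By Lemma~\ref{lem:contract} (2), some power $x$ of $p$ lies in $JB$.

By faithful flatness, for each $k$ we can write $x=j_k+a_k$ with $j_k\in J$ and $a_k\in\mathfrak n^k$. Then
\[
x(j_{k+1}-j_k)=j_k(a_k-a_{k+1})+a_k(j_{k+1}-j_k)\in\mathfrak n^kJ.
\]
As $J$ is finitely generated and $A$ is complete, $x^2=\lim_kxj_k$ lies in $J$.

The ideals $J^i_k$ decrease with $k$, so these two steps prove the first assertion of the theorem. The second follows from Lemma~\ref{lem:det} (2), and it implies constancy at primes not containing $p$.

\medskip
{\em Constancy along $p=0$.} Let $\fp$ contain $p$ but not $I$, and put $R=A_\fp$. Let $J$ be a nonzero determinantal ideal. It contains a power of $p$, so by \S\ref{ss:notation} (3) there is a largest $a$ with $JR\subset p^aR$. Write $JR=p^aJ'$ with $J'$ finitely generated. By \eqref{eq:stable},
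\[
JR=p^a\phi(J')R\subset J'\cdot JR+p^{a+1}R.
\]
If $J'\neq R$, Nakayama's lemma gives $JR\subset p^{a+1}R$, a contradiction. So $JR=p^aR$.

Apply Lemma~\ref{lem:smith} over $R/R[p^\infty]$ and lift the resulting bases to $R$. In these bases, the differentials of $E^\bullet_\fp$ differ from those of a complex $M^\bullet$ of finite free $\Z$-modules by matrices killed by some $p^n$. Such matrices are killed by $\phi^n$. Since $IR=R$, we obtain
\[
E_\fp\simeq(\phi^n)^*E_\fp\simeq M^\bullet\otimes_\Z R.
\]
This completes the proof of Theorem~\ref{thm:rigid}. \qed

\section{The comparison theorems in each degree}\label{sec:degree}

We return to $E=R\Gamma_\Prism(X/A)$ and prove all parts of Theorem~\ref{thm:A} except (2). For a prime $\fp\supset I$ of $A$ with residue field $\kappa$, put
\[
h^{a,b}(\fp)=\dim_\kappa H^b(R\Gamma(X,\Omega^a)\otimes_{A/I}\kappa).
\]

\subsection{Local constancy and base change}\label{ss:constancy}

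\begin{lemma}\label{lem:hodgenumbers}
If $\fp$ comes from a maximal ideal of $A/I[1/p]$, then $\sum_ah^{a,i-a}(\fp)=b_i$.
\end{lemma}

\begin{proof}
The ring $A/I[1/p]$ is a Banach $\mathbf Q_p$-algebra, so $\kappa$ is one too. It admits a bounded absolute value \cite[Theorem 1.2.1]{Bk}. We obtain a map $A/I\to\cO_C$ inducing an embedding of $\kappa$ into a complete algebraically closed field $C$. The $h^{a,b}(\fp)$ are the Hodge numbers of the smooth proper rigid space $X_C$. The Hodge-de Rham spectral sequence of any such space degenerates \cite[Theorem 13.3]{BMS}. So the sum in question is the dimension of
\[
H^i_\dR(X_C)=H^i(\phi^*E\otimes_AC),
\]
which is $b_i$ by Theorem~\ref{thm:crys} for $D=\cO_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} (1) and (3)]
We check the hypotheses of Theorem~\ref{thm:rigid}. If $ID=pD$, then $I$ generates the unit ideal in $D[1/p]$, so $E\otimes_AD[1/p]\simeq\phi^*E\otimes_AD[1/p]$. Thus (a) follows from Theorem~\ref{thm:crys}. Hypothesis (b) follows from the Hodge-Tate filtration and Lemma~\ref{lem:hodgenumbers}. Hence $E[1/p]$ is split of type $(b_i)$, which gives (3), and $E$ is constant outside $V(p,I)$.

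Let $\fq$ be the support of a geometric point, and let $M$ be a model at $\fq$. The map $A\to W(C^\flat)$ factors through $A_\fq$. By \cite[Theorem 1.8]{BMS} and the identification of $\Ainf$-cohomology with the Frobenius twist of prismatic cohomology \cite[Theorem 17.2]{BS}, there is a $\phi$-equivariant isomorphism
\begin{equation}\label{eq:point}
E\otimes_AW(C^\flat)\simeq R\Gamma_\et(X_C,\Z_p)\otimes_{\Z_p}W(C^\flat).
\end{equation}
Comparing elementary divisors, we get $M\simeq R\Gamma_\et(X_C,\Z_p)$. This is then a model at every prime contained in $\fq$. The next lemma, applied with $\fp_2$ a maximal ideal, provides the required geometric points.
\end{proof}

\begin{lemma}[Existence of geometric points]\label{lem:points}
Let $\fp_1\subset\fp_2$ be primes of $A$ containing $p$, with $I\not\subset\fp_1$ and $I\subset\fp_2$. There is a geometric point whose support lies between $\fp_1$ and $\fp_2$.
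\end{lemma}

\begin{proof}
Choose a valuation ring $V$ with algebraically closed fraction field that dominates $(A/\fp_1)_{\fp_2}$. Then $IV=\varpi V$ for a nonzero nonunit $\varpi$. The $\varpi$-adic completion of the localization of $V$ at $\sqrt{\varpi V}$ is the ring of integers $\cO_F$ of a complete algebraically closed nonarchimedean field. The kernel of $A\to\cO_F$ lies between $\fp_1$ and $\fp_2$. Lift this map to a $\delta$-map $A\to W(\cO_F)$. By \cite[Lemma 2.25]{BS}, the ideal $IW(\cO_F)$ has a distinguished generator, whose reduction modulo $p$ is a nonzero nonunit. It therefore defines an untilt $C$ of $F$ of characteristic zero.
\end{proof}

\begin{remark}
If $A$ is $p$-torsionfree, constancy at the support of a geometric point shows that $H^i(E)$ commutes with base change to $W(C^\flat)$. So \eqref{eq:point} gives a canonical isomorphism, including the torsion,
\[
H^i_\et(X_C,\Z_p)\cong\big(H^i_\Prism(X/A)\otimes_AW(C^\flat)\big)^{\phi=1}.
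\]
\end{remark}

\subsection{The Hodge-Tate and de Rham comparisons}\label{ss:hodge}

The following is a version of an argument of Deligne \cite[\S5]{De} that needs no noetherian hypothesis.

\begin{proposition}[Degeneration]\label{prop:degen}
Let $\fp\supset I$ be a prime such that $E_\fp$ and $(\phi^*E)_\fp$ are split of type $(b_i)$, and $\sum_ah^{a,i-a}(\fp)=b_i$ for all $i$. Then each $R\Gamma(X,\Omega^a)_\fp$ is split over $(A/I)_\fp$, and the Hodge-Tate and Hodge-de Rham spectral sequences degenerate at $\fp$.
\end{proposition}

\begin{proof}
Let $K$ be the base change of $E$ or of $\phi^*E$ to $(A/I)_\fp$. It has a finite filtration with graded pieces isomorphic to $R\Gamma(X,\Omega^a)_\fp[-a]$. Represent these by minimal complexes $K_a^\bullet$. Maps out of $K_a^\bullet$ in the derived category are chain maps. So $K$ and its filtration are represented by $\bigoplus_aK_a^\bullet$, with a block triangular differential.

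The $i$-th term of this complex has rank $b_i$, which is also the dimension of $H^i(K\otimes\kappa)$. Hence the complex is minimal. As $K$ is split, its differential vanishes, and both claims follow.
\end{proof}

By Theorem~\ref{thm:A} (3) and Lemma~\ref{lem:hodgenumbers}, the proposition applies at every maximal ideal of $A/I[1/p]$. Since $E[1/p]$ is split, taking cohomology in the comparisons of \cite{BS} now proves Theorem~\ref{thm:A} (4) and (5).

\subsection{The image of Frobenius}\label{ss:frob}

Theorem~\ref{thm:A} (6) follows by localization from the next result. For $A=W(k)$ it is Mazur's theorem, and we follow the method of Berthelot and Ogus \cite[\S8]{BO1}.

\begin{proposition}[Elementary divisors of $\phi$]\label{prop:mazur}
Let $\fp$ be as in Proposition~\ref{prop:degen}, and let $d$ generate $IA_\fp$. There is a decomposition $H^i(E)_\fp=\bigoplus_aP_a$, with $P_a$ free of rank $h^{a,i-a}(\fp)$, such that Frobenius maps $H^i(\phi^*E)_\fp$ isomorphically onto $\bigoplus_ad^aP_a$.
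\end{proposition}

\begin{proof}
Let $n$ bound the relative dimension of $X$. By the Hodge-Tate comparison and derived Nakayama, the complex of sheaves $\Prism_{X/A}$ on $X_\et$ has cohomology in degrees $[0,n]$, and its zeroth cohomology sheaf is $I$-torsionfree. Truncating a flat resolution, we represent it by a complex $G$ of $I$-torsionfree sheaves in degrees $[0,n]$. For $0\le j\le n$, define a subcomplex $G_j\subset G$ by
\[
G_j^a=\{x\in I^{\max(a-j,0)}G^a\mid\partial x\in I^{\max(a+1-j,0)}G^{a+1}\}.
\]
Then $\eta_IG=G_0\subset\cdots\subset G_n=G$, and reduction modulo $I$ gives exact sequences
\[
0\to IG_{j+1}\to G_j\to\tau^{\le j}(G/IG)\to0\qquad(j<n).
\]
Frobenius identifies the Frobenius twist of $\Prism_{X/A}$ with $L\eta_I\Prism_{X/A}$ \cite[Theorem 15.3]{BS}. So $\phi^*E\to E$ is obtained by applying $R\Gamma(X,-)$ to $G_0\subset G$.

Put $H=H^*(E)_\fp$, $N_j=H^*(X,G_j)_\fp$ and $F_j=H^*(X,\tau^{\le j}(G/IG))_\fp$. By Proposition~\ref{prop:degen}, the $F_j$ form a filtration of $H/dH$ with free graded pieces. We claim that $N_j\to H$ is injective. This is clear for $j=n$. Suppose it holds for $j+1$. As $d$ is a nonzerodivisor on $H$, the map $d:N_{j+1}\to N_j$ is injective, so the long exact sequence breaks up into
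\[
0\to N_{j+1}\xrightarrow{d}N_j\to F_j\to0.
\]
Comparing with $0\to H\xrightarrow{d}H\to H/dH\to0$ proves the claim.

Now lift a homogeneous basis of $F_a/F_{a-1}$ to $N_a$, and let $P_a$ be its span. Then $H=\bigoplus_aP_a$ by Nakayama's lemma, and the exact sequences give $N_j=\sum_{a\le j}P_a+dN_{j+1}$. By descending induction, $N_j=\bigoplus_ad^{\max(a-j,0)}P_a$. Take $j=0$ and the part of degree $i$.
\end{proof}

\section{The \'etale comparison}\label{sec:etale}

In this section $(A,(d))$ is a bounded prism over $\Z_p[[q-1]]$, with $d=[p]_q$ and $\mu=q-1$. We may not pass to the perfection of $A$, which need not be flat. Instead, \S\ref{ss:trivialize} reduces to a free $\delta$-ring, which does have large perfect flat covers. The proof of Theorem~\ref{thm:A} (2) is finished in \S\ref{ss:invariants}.

\subsection{Trivializing Frobenius matrices}\label{ss:trivialize}

\begin{lemma}[Strictification]\label{lem:strict}
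Let $E$ be a Frobenius complex represented by a bounded complex $E^\bullet$ of finite free modules. After adding trivial complexes to $E^\bullet$, the Frobenius is induced by an isomorphism of complexes $\phi^*E^\bullet[1/d]\cong E^\bullet[1/d]$.
\end{lemma}

\begin{proof}
Represent Frobenius by a chain map $f:K\to K'$, where $K=\phi^*E^\bullet[1/d]$ and $K'=E^\bullet[1/d]$. Choose a finite sum $Z_1$ of trivial complexes with a termwise surjection onto $K'$. Then $K\oplus Z_1\to K'$ is a surjective quasi-isomorphism. Its kernel $Z_2$ is contractible, so $K\oplus Z_1\cong K'\oplus Z_2$ by an isomorphism inducing $f$ in the derived category.

The terms of $Z_2$ are stably free and have the same ranks as those of $Z_1$. So $Z_2$ is a sum of complexes $[P\xrightarrow{1}P]$ with $P$ stably free. After adding the same trivial complexes to both, $Z_1$ and $Z_2$ become isomorphic to $Z[1/d]$, for a sum $Z$ of trivial complexes over $A$. As $\phi^*Z=Z$, the complex $E^\bullet\oplus Z$ has the required property.
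\end{proof}

\begin{proposition}\label{prop:trivialize}
Let $\Phi\in\GL_h(A[1/d])$. There are a faithfully flat map of prisms $(A,(d))\to(B,(d))$ and $g\in\GL_{2h}(B[1/\mu])$ such that
\[
\begin{pmatrix}\Phi&0\\0&\Phi^{-1}\end{pmatrix}\phi(g)=g\quad\text{in }\GL_{2h}(B[1/d\mu]).
\]
\end{proposition}

\begin{proof}
Choose $c$ such that $d^c\Phi^{\pm1}$ have entries in $A$. Let $P$ be the free $\delta$-algebra over $\Z_{(p)}[q]$, with $\delta(q)=0$, on the entries of two $h\times h$ matrices $Y,Z$. Map it to $A$ by $Y\mapsto d^c\Phi$ and $Z\mapsto-d^c\Phi^{-1}$. By the identity behind Whitehead's lemma, the matrix
\[
\Theta=\begin{pmatrix}1&Y/d^c\\0&1\end{pmatrix}\begin{pmatrix}1&0\\Z/d^c&1\end{pmatrix}\begin{pmatrix}1&Y/d^c\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}\in\GL_{2h}(P[1/d])
\]
maps to $\mathrm{diag}(\Phi,\Phi^{-1})$.

The ring $P$ is a polynomial ring over $\Z_{(p)}[q]$ \cite[Lemma 2.11]{BS}. Let $F$ be an algebraic closure of the fraction field of $P/p$, and let $R$ be the integral closure of $P/p$ in $F$. By a theorem of Hochster and Huneke \cite{HH}, the absolute integral closure of a regular excellent domain of characteristic $p$ is faithfully flat over it. Passing to a filtered colimit, $P/p\to R$ is faithfully flat. The ring $R$ is perfect, so the induced $\delta$-map $P\to W(R)$ is $p$-completely faithfully flat. The derived $(p,d)$-completion $B$ of $A\otimes^L_PW(R)$ is thus a faithfully flat prism over $A$. It suffices to solve $\Theta\phi(g)=g$ with $g\in\GL_{2h}(W(R)[1/\mu])$.

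As $d$ is a unit of $W(F)$, Lang's theorem gives a solution $g\in\GL_{2h}(W(F))$. We bound its denominators as in \cite[Lemma 4.26]{BMS}. Choose $e$ such that $d^e\Theta^{\pm1}$ have entries in $P$. Then
\[
\phi(\mu^eg)=(d^e\Theta^{-1})(\mu^eg)\quad\text{and}\quad\phi(\mu^eg^{-1})=(\mu^eg^{-1})(d^e\Theta).
\]
It therefore suffices to prove the following assertion.
\begin{itemize}
\item[$(\ast)$] If $\Psi$ is an $n\times n$ matrix over $W(R)$ and $x\in W(F)^n$ satisfies $\phi(x)-\Psi x\in W(R)^n$, then $x\in W(R)^n$.
\end{itemize}
Modulo $p$, the coordinates of $x$ satisfy equations $x_i^p=\sum_j\psi_{ij}x_j+c_i$ over $R$. They generate a finite $R$-algebra, so they lie in $R$. Subtract their Teichm\"uller lifts from $x$ and divide by $p$. Since $W(R)\cap pW(F)=pW(R)$, the new vector again satisfies the hypothesis of $(\ast)$. Iterating proves $(\ast)$.
\end{proof}

\subsection{The ring of Frobenius invariants}\label{ss:invariants}

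For a prism $B$ over $A$, put $\Gamma=B[1/\mu]$. Frobenius maps $\Gamma$ to $\Gamma[1/d]\supset\Gamma$, and we set $Q=\{x\in\Gamma\mid\phi(x)=x\}$.

\begin{lemma}\label{lem:Q}
The ring $Q$ is $p$-torsionfree. If $\fq$ is a prime of $Q$ containing $p$, the maximal ideal of $Q_\fq$ is generated by $p$.
\end{lemma}

\begin{proof}
Frobenius kills $\Gamma[p]=B[p][1/\mu]$, which gives the first claim. Since $d\equiv\mu^{p-1}$ modulo $p$, inverting $d$ changes neither $\Gamma[p]$ nor $\Gamma/p$.

We next check that $Q\cap p\Gamma=pQ$. Let $py\in Q$ with $y\in\Gamma$. Then $z=\phi(y)-y$ is killed by $p$, so $z\in\Gamma$ and $\phi(z)=0$. Thus $y+z\in Q$, and $py=p(y+z)$.

For $x\in Q$ we now have $x^p-x\in Q\cap p\Gamma=pQ$. So every local ring of $Q/p$ is $\F_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} (2)]
After passing to a completed Zariski cover of $A$, we may represent $E$ by a complex $E^\bullet$ of finite free modules. By Lemma~\ref{lem:strict}, we may assume that Frobenius acts termwise, by matrices $\Phi_i$ invertible over $A[1/d]$. Apply Proposition~\ref{prop:trivialize} successively to the $\Phi_i$, and let $B$ be the resulting prism.

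Each $E^i\otimes_A\Gamma$ is then a $\phi$-equivariant direct summand of a free $\Gamma$-module with a basis of invariant vectors. Hence $L^i=(E^i\otimes_A\Gamma)^{\phi=1}$ is a finite projective $Q$-module, and
\[
L^\bullet\otimes_Q\Gamma\cong E^\bullet\otimes_A\Gamma
\]
compatibly with Frobenius. It remains to trivialize $L^\bullet$.

Let $\fp\in\Spec(\Gamma)$ and $\fq=\fp\cap Q$. Let $J\subset Q$ be a nonzero determinantal ideal of $L^\bullet$. Then $J\Gamma\neq0$, so $J\Gamma$ contains a power of $p$ by Theorem~\ref{thm:rigid}, whose hypotheses were checked in \S\ref{ss:constancy}. If $p\notin\fp$, this gives $JQ_\fq=Q_\fq$. If $p\in\fp$, then by \S\ref{ss:notation} (3) there is a largest $a$ with $JQ_\fq\subset p^aQ_\fq$, and Lemma~\ref{lem:Q} gives $JQ_\fq=p^aQ_\fq$.

By Lemma~\ref{lem:smith}, $L^\bullet_\fq\cong M^\bullet\otimes_{\Z_p}Q_\fq$ for a bounded complex $M^\bullet$ of finite free $\Z_p$-modules. This isomorphism is defined over $Q[1/f]$ for some $f\in Q\setminus\fq$. Its base change to $\Gamma[1/f]$ is $\phi$-equivariant. Finitely many of the opens $\{f\neq0\}$ cover $\Spec(\Gamma)$, which gives the $f_j$ and $M_j$. The last assertion follows from \eqref{eq:point}.
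\end{proof}

\section{Integral consequences}\label{sec:integral}

In this section we treat the points of $V(p,I)$ (\S\ref{ss:integral}) and then bound torsion in families (\S\ref{ss:uniform}).

\subsection{The locus $V(p,I)$}\label{ss:integral}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\fp\in V(p,I)$, and let $A_\fp\to W(k)$ be the associated map. Up to a Frobenius twist, $E\otimes_AW(k)$ is the crystalline cohomology of $X_k$. Recall that every nonzero determinantal ideal of $E^\bullet$ contains a power of $p$.

For (1), use Notation~\ref{not:det} over $A_\fp$. If $H^{i+1}_\crys(X_k/W(k))$ is torsionfree, the $i$-th minimal differential vanishes over $W(k)$. Then $J^i_{\rho_i+1}$ contains no power of $p$, so it is zero. Hence this differential vanishes already over $A_\fp$. Under the hypothesis of (1), the minimal differentials into and out of degree $i$ therefore vanish at every maximal ideal. The resulting decompositions of $E^\bullet$ spread out to neighbourhoods, which proves (1).

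In (2), the hypothesis forces $\dim_kH^i_\dR(X_k)=b_i$ for all $i$, so crystalline cohomology is torsionfree. By (1), $E$ is split. Propositions~\ref{prop:degen} and \ref{prop:mazur} now apply at every maximal ideal of $A$.

In (3), the condition is necessary, since a model at $\fp$ computes both cohomologies. Conversely, assume that it holds, and put $R=A_\fp$ and $IR=(d)$. As $A/I$ is $p$-torsionfree, $R$ is $p$-torsionfree and $d$ is a nonzerodivisor on each $R/p^a$. Let $J$ be a nonzero determinantal ideal, so that $JW(k)=p^aW(k)$ for some $a$.

Let $\fq\subset\fp$ be a prime containing $p$ but not $I$. By Lemma~\ref{lem:points} and Theorem~\ref{thm:A} (1), $E$ has a model $M$ at $\fq$ with $M\otimes W(k)\simeq E\otimes_AW(k)$. Lemma~\ref{lem:det} (1) then gives $JA_\fq=p^aA_\fq$. So $J$ maps to zero in $R/p^a[1/d]$, and hence $JR\subset p^aR$. Since $JW(k)=p^aW(k)$ and $R\to W(k)$ is local, $JR=p^aR$. We conclude by Lemma~\ref{lem:smith}.
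\end{proof}

\subsection{Uniform bounds on torsion}\label{ss:uniform}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
First fix one prism $(A,(d))$ as in the statement. By Theorem~\ref{thm:A} (1), $\Spec(A)\setminus V(p,d)$ is covered by finitely many opens $\Spec(A[1/f_j])$ on which $E$ is extended from a perfect $\Z_p$-complex $M_j$. Clearing denominators gives maps
\[
E\to M_j\otimes_{\Z_p}A\to E
\]
whose composite is a power of $f_j$. The cohomology of $M_j\otimes_{\Z_p}A$ is a sum of modules $A$ and $A/p^a$, so it has no $d$-torsion. Hence $H^*(E)[d^\infty]$ is killed by a power of each $f_j$, and so by a power of $(p,d)$. On $\Spec(A[1/p])$ we can take models with torsionfree cohomology, and the same argument shows that a power of $p$ kills $H^*(E)[p^\infty]$. Thus some $N$ works for this prism.

Suppose that no $N$ works for all prisms, and for each $N$ choose a counterexample $(A_N,(d_N))$ with its map $S\to A_N/d_N$. Put $A=\prod_NA_N$ and $d=(d_N)_N$. Then $(A,(d))$ is a prism, and $A/d=\prod_NA_N/d_N$ is a $p$-torsionfree $S$-algebra. By base change, the prismatic cohomology over each $A_N$ is a direct summand of that over $A$. An integer that works for $A$ therefore works for every $A_N$, a contradiction.
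\end{proof}

\end{document}
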